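\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newcommand{\calB}{\mathcal B}
\newcommand{\calI}{\mathcal I}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\tran}{^\intercal}
\newcommand{\rd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{_{\mathrm F}}

\title{Minimax randomization for cross-validation\\ among all schemes with normal marginals}
\author{Claude}
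\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized cross-validation for normal means averages $K$ train--test folds, each obtained from an $n$-dimensional normal perturbation of the data. The jointly normal antithetic scheme is known to minimize the worst-case reducible variance within a class of conditionally normal schemes. We optimize over all joint laws with normal marginals and prove that: (i) the jointly normal scheme is minimax if and only if $K\le3$, and is otherwise uniformly dominated; (ii) for $n\ge12$ and $K\le n+1$, the minimax value is an explicit rational function of $n$ and $K$, attained only by random orthocentric simplices; and (iii) for $K>n+1$, the minimax value is given by explicit formulas up to a factor $1+o(1)$ as $K\to\infty$, uniformly in $n$. In fixed dimension it decays exponentially in $K$, whereas the jointly normal scheme has variance of order $1/K$.
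\end{abstract}

\textbf{Keywords:} antithetic sampling, complete mixability, risk estimation, tight frames, variance reduction

\section{Introduction}

Prediction error can be estimated without splitting the sample when the data are normal. Adding a small multiple of a normal vector to the data gives a training set, and subtracting a large multiple of the same vector gives an independent test set. An average over $K$ such vectors has a bias determined by their marginal law. Their joint law is free, and can be chosen to reduce the variance.

\citet{OLT} take the vectors to be independent. \citet{LPS} take them to be jointly normal with sum zero, which keeps the variance bounded for smooth estimators as the bias goes to zero. \citet{CLP} show that the zero-sum constraint is necessary for this among exchangeable equicorrelated schemes. They also prove that the jointly normal scheme is the unique minimax choice, with value $8\sigma^4/(K-1)$, among schemes of the form $\omega^k=M^kZ$, where $Z$ is normal and the $M^k$ are random co-isometries independent of $Z$. Every scheme in that class is conditionally normal, so the question of the best scheme with normal marginals remained open.

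This paper studies that question with no restriction on the joint law. The results are as follows.
\begin{enumerate}[leftmargin=*]
\item Proposition~\ref{prop:reduction} in Section~\ref{sec:reduction} reduces the minimax problem to balancing two numbers. One measures the fluctuation in the size of the simplex spanned by the randomization vectors, and the other measures its anisotropy.
\item Theorem~\ref{thm:exact} in Section~\ref{sec:exact} gives a lower bound for all $n$ and $K$, and shows that it is the exact minimax value for $n\ge12$ and $K\le n+1$. Corollary~\ref{cor:normal} shows that, in every dimension, the jointly normal scheme is minimax precisely when $K\le3$.
\item Theorem~\ref{thm:many} in Section~\ref{sec:many} gives the minimax value, with its leading constant, as $K\to\infty$ throughout the remaining range $K>n+1$.
\end{enumerate}

Several ideas come from neighbouring problems. \citet{WWZ} use random rotations to show that orthogonal probes of equal length are minimax for trace estimation. We use the same symmetrization, but normal marginals rule out their solution. Simplex directions and coupled lengths are used to reduce the variance of random features by \citet{Reid23,Reid24}. Our constructions for large $K$ use zero-sum tight frames, studied by \citet{HMT}, and follow the form of the optimal frames with prescribed lengths found by \citet{CFKLT}. To couple the lengths we rely on results of \citet{WW} and \citet{MWW} on sums with given marginals.

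\section{Prediction error and randomization schemes}

\subsection{Setup and estimator}

Let $Y\sim\calN(\mu,\sigma^2I_n)$ and let $g:\R^n\to\R^n$ estimate $\mu$. The target is $\E\|g(Y)-\widetilde Y\|_2^2$, where $\widetilde Y$ is an independent copy of $Y$. Fix $K\ge2$. A \emph{scheme} is any random vector $\omega=(\omega^1,\ldots,\omega^K)$, independent of $Y$, with $\omega^k\sim\calN(0,\sigma^2I_n)$ for each $k$. We assume neither exchangeability nor equicorrelation. For $\alpha>0$, the cross-validation estimator is
\[
\cv_\alpha=\frac1K\sum_{k=1}^K\Big\{\big\|g(Y+\sqrt\alpha\,\omega^k)-Y+\omega^k/\sqrt\alpha\big\|_2^2-\frac1\alpha\|\omega^k\|_2^2\Big\}.
\]
Since $\E(\cv_\alpha\mid Y)$ is the same for all schemes, their mean squared errors differ only through the reducible variance $\E\{\Var(\cv_\alpha\mid Y)\}$.

\subsection{The minimax criterion}

We keep the class of estimators and the criterion of \citet{CLP}.

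\begin{assumption}[Smooth estimators]\label{ass:smooth}
There is a matrix-valued function $\nabla g$ with $g(y+z)-g(y)=\int_0^1\nabla g(y+tz)z\,\rd t$ for almost all $y,z$. For some $\alpha_0>0$, both $\|g\|_2^4$ and $\|\nabla g\|\F^2$ are integrable under $\calN(\mu,(1+\alpha_0)\sigma^2I_n)$.
\end{assumption}

Let $\mathcal G$ consist of the $g$ that satisfy Assumption~\ref{ass:smooth} and $\E\|\nabla g(Y)\|\F^2=1$. Define
\[
\calV(\omega;g)=\lim_{\alpha\downarrow0}\E\{\Var(\cv_\alpha\mid Y)\},\qquad
V^*(n,K)=\inf_\omega\,\sup_{g\in\mathcal G}\calV(\omega;g),
\]
with the infimum over all schemes. The limit exists in $[0,\infty]$; see Appendix~\ref{prf:reduction}. Write $H_g=(\nabla g+\nabla g\tran)/2$. For the jointly normal antithetic scheme $\omega_{\rm N}$, whose cross-covariances are $-\sigma^2I_n/(K-1)$, \citet{LPS} show that
\begin{equation}\label{eq:normal}
\calV(\omega_{\rm N};g)=\frac{8\sigma^4}{K-1}\,\E\|H_g(Y)\|\F^2 .
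\end{equation}

\section{Reduction to size and anisotropy}\label{sec:reduction}

A \emph{configuration} is a random $K$-tuple $(x^1,\ldots,x^K)$ of vectors in $\R^n$ with sum zero. We write $G$ for its $K\times K$ Gram matrix, and set
\[
d_k=\|x^k\|_2^2,\qquad T=\sum_kd_k,\qquad W=\sum_kx^k(x^k)\tran .
\]
Its \emph{length law} is the average of the laws of $d_1,\ldots,d_K$. For an $n\times n$ symmetric matrix $H$, let $H^\circ=H-(\tr H)I_n/n$. The matrices $H^\circ$ form a space of dimension $N=(n-1)(n+2)/2$. Define
\[
A=\frac1n\,\E(T-nK)^2,\qquad B=\frac1N\,\E\|W^\circ\|\F^2,\qquad \mathcal C(H)=\Var\{\tr(HW)\},
\]
with $B=0$ if $n=1$. A scheme with sum zero is identified with the configuration $x^k=\omega^k/\sigma$, which has length law $\chi_n^2$.

\begin{proposition}[Reduction]\label{prop:reduction}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\PP(\sum_k\omega^k\ne0)>0$, then $\sup_{g\in\mathcal G}\calV(\omega;g)=\infty$.
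\item If $\sum_k\omega^k=0$ almost surely, then $\calV(\omega;g)=4\sigma^4K^{-2}\,\E\,\mathcal C\{H_g(Y)\}$, and
\[
\sup_{g\in\mathcal G}\calV(\omega;g)=\frac{4\sigma^4}{K^2}\sup_{\|H\|\F=1}\mathcal C(H)\ge\frac{4\sigma^4}{K^2}\max(A,B).
\]
\item Take a configuration with length law $\chi_n^2$. Apply an independent Haar orthogonal matrix and an independent uniform permutation, and multiply by $\sigma$. The result is an exchangeable scheme with $\mathcal C(H)=A(\tr H)^2/n+B\|H^\circ\|\F^2$.
\end{enumerate}
Consequently $V^*(n,K)=4\sigma^4K^{-2}\inf\max(A,B)$, where the infimum is over configurations with length law $\chi_n^2$.
\end{proposition}

The proof is in Appendix~\ref{prf:reduction}. The schemes in (iii) have pairwise correlation $-1/(K-1)$. Hence the results below are unchanged if the infimum is restricted to the exchangeable equicorrelated schemes of \citet{CLP}.

\section{The exact minimax value}\label{sec:exact}

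Let $P=I_K-\one\one\tran/K$. We call a configuration \emph{orthocentric} if $G=PDP$ for some diagonal matrix $D$. In that case $x^i-x^j$ is perpendicular to $x^k-x^l$ for distinct $i,j,k,l$, as in the classical orthocentric simplices \citep{EHM}. Put
\[
r_{n,K}=1-\frac{K(K-2)(K-3)}{(n+1)(K-1)(K-2)+2}.
\]

\begin{theorem}[Minimax value over all schemes]\label{thm:exact}
For all $n\ge1$ and $K\ge2$,
\begin{equation}\label{eq:exact}
V^*(n,K)\ge\frac{8\sigma^4}{K-1}\,r_{n,K}.
\end{equation}
Suppose that $K\le3$, or that $n\ge12$ and $K\le n+1$. Then equality holds and a minimax scheme exists. Moreover, every minimax scheme $\omega$ is almost surely orthocentric and satisfies
\begin{equation}\label{eq:equalizer}
\calV(\omega;g)=r_{n,K}\,\calV(\omega_{\rm N};g)\qquad\text{for every $g$ satisfying Assumption~\ref{ass:smooth}.}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{prf:exact}. It rests on an identity which says that a fixed positive combination of $A$ and $B$ equals a constant plus the mean squared distance from $G$ to the matrices $PDP$. The optimal scheme makes this distance zero and couples the lengths so that $A=B$. Every triangle is orthocentric, which explains why nothing is gained when $K\le3$.

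\begin{corollary}[Status of the jointly normal scheme]\label{cor:normal}
For every $n\ge1$, the scheme $\omega_{\rm N}$ is minimax if and only if $K\le3$. If $K\ge4$, there are a scheme $\omega$ and a constant $r<1$ such that $\calV(\omega;g)=r\,\calV(\omega_{\rm N};g)$ for every $g$ satisfying Assumption~\ref{ass:smooth}.
\end{corollary}

For large $n$, the factor $r_{n,K}$ is close to $1-K/n$. When $n=200$, it equals $0.982$, $0.911$, $0.513$ and $0.010$ for $K=6$, $20$, $100$ and $201$. Thus \eqref{eq:exact} also shows that no scheme improves much on $\omega_{\rm N}$ when $K$ is small relative to $n$. We have not decided whether equality holds in \eqref{eq:exact} for the finitely many pairs with $4\le K\le n+1$ and $n\le11$.

\section{More folds than dimensions}\label{sec:many}

When $K>n+1$, many configurations have $W$ proportional to the identity. The obstacle is now the upper tail of the lengths: a vector with $d_k>K-1$ forces an eigenvalue of $W$ above $K$. Let $X\sim\chi_n^2$ and $Z\sim\calN(0,1)$, and set
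\[
\kappa_n=\frac1n\Big\{1+(n-1)\sqrt{(n+2)/2}\Big\}^2 .
\]

\begin{theorem}[Sharp asymptotics for many folds]\label{thm:many}
Let $K\to\infty$, with $n=n_K$ satisfying $1\le n\le K-1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $(K-n)/\sqrt K\to\infty$, then
\[
V^*(n,K)\sim\frac{4\sigma^4}{K\kappa_n}\,\E(X-K+1)_+^2 .
\]
The right side is a lower bound on $V^*(n,K)$ for all $n$ and $K$.
\item If $(K-n)/\sqrt{2K}\to z\in[0,\infty)$, then
\[
V^*(n,K)\sim\frac{16\sigma^4}{K^2}\,\Var\{\max(Z,a)\},
\]
where $a\in[-\infty,\infty)$ is the solution of $\E\max(Z,a)=z$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{prf:many}. Every sequence has a subsequence that falls under (i) or (ii), so the theorem covers the whole range $n\le K-1$. For fixed $n$, part (i) gives
\[
V^*(n,K)\sim\frac{64\sigma^4f(K-1)}{K\kappa_n}\asymp K^{n/2-2}e^{-K/2},
\]
where $f$ is the $\chi_n^2$ density. The upper bounds in both theorems use existence results for couplings, and we make no claim about the cost of sampling these schemes.

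\begin{thebibliography}{99}\small
\bibitem[Casazza et~al.(2006)]{CFKLT} Casazza, P.~G., Fickus, M., Kova\v cevi\'c, J., Leon, M.~T. and Tremain, J.~C. (2006). A physical interpretation of tight frames. In \emph{Harmonic Analysis and Applications}, 51--76. Birkh\"auser.
\bibitem[Chattopadhyay et~al.(2026)]{CLP} Chattopadhyay, S., Liu, S. and Panigrahi, S. (2026). On the optimality of antithetic randomization for cross-validation. arXiv:2608.08089.
\bibitem[Edmonds et~al.(2005)]{EHM} Edmonds, A.~L., Hajja, M. and Martini, H. (2005). Orthocentric simplices and their centers. arXiv:math/0508080.
\bibitem[Heineken et~al.(2019)]{HMT} Heineken, S.~B., Morillas, P.~M. and Tarazaga, P. (2019). Balanced frames: a useful tool in signal processing with good properties. arXiv:1904.00920.
\bibitem[Horn(1954)]{Horn} Horn, A. (1954). Doubly stochastic matrices and the diagonal of a rotation matrix. \emph{Amer. J. Math.} 76, 620--630.
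\bibitem[Liu et~al.(2024)]{LPS} Liu, S., Panigrahi, S. and Soloff, J.~A. (2024). Cross-validation with antithetic Gaussian randomization. arXiv:2412.14423.
\bibitem[Mao et~al.(2019)]{MWW} Mao, T., Wang, B. and Wang, R. (2019). Sums of standard uniform random variables. \emph{J. Appl. Probab.} 56, 918--936.
\bibitem[Oliveira et~al.(2024)]{OLT} Oliveira, N.~L., Lei, J. and Tibshirani, R.~J. (2024). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. \emph{Electron. J. Stat.} 18.
\bibitem[Puccetti et~al.(2013)]{PWW} Puccetti, G., Wang, B. and Wang, R. (2013). Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. \emph{Insurance Math. Econom.} 53, 821--828.
\bibitem[Reid et~al.(2023)]{Reid23} Reid, I., Choromanski, K., Likhosherstov, V. and Weller, A. (2023). Simplex random features. arXiv:2301.13856.
\bibitem[Reid et~al.(2024)]{Reid24} Reid, I., Markou, S., Choromanski, K., Turner, R.~E. and Weller, A. (2024). Variance-reducing couplings for random features. arXiv:2405.16541.
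\bibitem[Wang and Wang(2011)]{WW} Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. \emph{J. Multivariate Anal.} 102, 1344--1360.
\bibitem[Wimmer et~al.(2014)]{WWZ} Wimmer, K., Wu, Y. and Zhang, P. (2014). Optimal query complexity for estimating the trace of a matrix. arXiv:1405.7112.
\end{thebibliography}

\appendix
\section{Proofs}

Throughout, $m=K-1$. Every positive semidefinite $K\times K$ matrix $G$ of rank at most $n$ with $G\one=0$ is the Gram matrix of a configuration, and $G$ and $W$ have the same nonzero eigenvalues. For diagonal $D$,
\begin{equation}\label{eq:diag}
(PDP)_{kk}=(1-2/K)D_{kk}+K^{-2}\tr D .
\end{equation}
For a configuration with length law $\chi_n^2$ we have $\E T=nK$, and therefore
\begin{equation}\label{eq:AB}
\E\|W\|\F^2-nK^2=\E\|W-KI_n\|\F^2=A+NB .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:reduction}}\label{prf:reduction}

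Let $\bar\omega=K^{-1}\sum_k\omega^k$, and define $R_\alpha$ by
\[
\cv_\alpha=R_\alpha+2\alpha^{-1/2}\{g(Y)-Y\}\tran\bar\omega .
\]
Lemma~A.1 of \citet{CLP} states that, for any scheme and any $g$ satisfying Assumption~\ref{ass:smooth},
\[
R_\alpha\longrightarrow\|Y-g(Y)\|_2^2+\frac2K\sum_k(\omega^k)\tran\nabla g(Y)\omega^k\qquad\text{in $L_2$ as $\alpha\downarrow0$.}
\]
Hence $\calV(\omega;g)=\infty$ unless $\{g(Y)-Y\}\tran\bar\omega=0$ almost surely. In the latter case, $\calV(\omega;g)$ is the expected conditional variance of the limit. Taking $g(y)=-y/\sqrt n$, for which $g(Y)-Y$ has a density, proves (i).

If $\bar\omega=0$, the limit is $\|Y-g(Y)\|_2^2+2\sigma^2K^{-1}\tr\{H_g(Y)W\}$, which gives the formula for $\calV$. The formula for the supremum follows from $\|H_g\|\F\le\|\nabla g\|\F$ and the choice $g(y)=Hy$. Since $\E W=KI_n$, we have $A=\mathcal C(I_n/\sqrt n)$, and $B$ is the average of $\mathcal C$ over an orthonormal basis of the traceless symmetric matrices. This proves (ii).

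The operations in (iii) preserve $A$ and $B$. They make each vector rotation invariant with squared length $\chi_n^2$, and hence standard normal. They also make the quadratic form $\mathcal C$ invariant under orthogonal conjugation. The multiples of $I_n$ and the traceless symmetric matrices are inequivalent irreducible representations of $O(n)$. So $\mathcal C$ has no cross term and is a multiple of $\|\cdot\|\F^2$ on each of them. By the previous paragraph, these multiples are $A$ and $B$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{prf:exact}

For $K\ge3$, put
\[
\beta=\frac{r_{n,K}}{m}=\frac{n(K-2)-(K-1)(K-4)}{(n+1)(K-1)(K-2)+2},\qquad w_0=1+\frac{n}{(K-1)(K-2)}.
\]
For $d\in\R^K$ with sum $T$, define
\[
\delta_k=\frac K{K-2}\Big(d_k-\frac T{Km}\Big),\qquad G_0(d)=P\diag(\delta)P .
\]
By \eqref{eq:diag}, $G_0(d)$ has diagonal $d$.

\begin{lemma}[Variance identity]\label{lem:identity}
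If $K\ge3$, every configuration with length law $\chi_n^2$ satisfies
\[
w_0A+NB=2K^2\beta\,(w_0+N)+\E\|G-G_0(d)\|\F^2 .
\]
\end{lemma}

\begin{proof}
Both $G$ and $G_0=G_0(d)$ have diagonal $d$ and annihilate $\one$. Hence $\tr(GG_0)=\sum_k\delta_kd_k=\|G_0\|\F^2$, and
\[
\|W\|\F^2=\|G\|\F^2=\frac K{K-2}\sum_kd_k^2-\frac{T^2}{(K-1)(K-2)}+\|G-G_0\|\F^2 .
\]
Take expectations, using \eqref{eq:AB}, $\E\sum_kd_k^2=Kn(n+2)$ and $\E T^2=n^2K^2+nA$. This gives
\[
w_0A+NB=nK^2\,\frac{n(K-2)-(K-1)(K-4)}{(K-1)(K-2)}+\E\|G-G_0\|\F^2 .
\]
Finally, $w_0+N=n\{(n+1)(K-1)(K-2)+2\}/\{2(K-1)(K-2)\}$.
\end{proof}

\begin{lemma}[Coupling of the lengths]\label{lem:lengths}
Let $n\ge12$ and $4\le K\le n+1$. There are $\chi_n^2$ variables $d_1,\ldots,d_K$ whose sum $T$ satisfies $\min_kd_k\ge T/(Km)$ almost surely and $\Var T=2nK^2\beta$.
\end{lemma}

\begin{proof}
A law is \emph{$K$-mixable} if $K$ variables with that law can have a constant sum. \citet{WW} prove that a law with a decreasing density on $[x_-,x_+]$ is $K$-mixable if its mean is at least $x_-+(x_+-x_-)/K$. The $K$-mixable laws on a compact interval with a given mean form a convex, weakly closed set, so they are closed under mixtures.

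\emph{The central part.} Let $J(x)=x-1-\log x$. The density of $\xi=X/n$ is proportional to $x^{-1}e^{-nJ(x)/2}$. For $y>0$, let $x_-(y)<1<x_+(y)$ solve $J(x)=y$, and put
\[
w(y)=x_+-x_-=\log(x_+/x_-).
\]
The law $L_y$ with density $1/\{w(y)x\}$ on $[x_-,x_+]$ therefore has mean $1$. Let $y_0=J(1/m)$. Since
\[
e^{-nJ(x)/2}\,\one\{J(x)\le y_0\}=\frac n2\int_0^\infty e^{-ny/2}\,\one\{J(x)\le\min(y,y_0)\}\,\rd y,
\]
the law of $\xi$ given $J(\xi)\le y_0$ is a mixture of the $L_y$ with $y\le y_0$.

Each of these is $K$-mixable. Indeed, for $0\le v\le1-1/m$ we have $m^2(1-v)\ge m\ge1+mv$, so
\[
\frac{\rd}{\rd v}\{J(1+mv)-J(1-v)\}=\frac{m^2v}{1+mv}-\frac v{1-v}\ge0 .
\]
Taking $v=1-x_-$ gives $x_+\le1+m(1-x_-)$, which is the required condition on the mean.

Now draw $\xi$. If $J(\xi)>y_0$, set all $d_k$ equal to $n\xi$. Otherwise, take $d_1,\ldots,d_K$ with the law of $X$ given $J(X/n)\le y_0$ and with sum $nK$; then $d_k\ge n/m=T/(Km)$. In both cases the required inequality holds, and each $d_k$ is $\chi_n^2$.

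\emph{The variance.} We have $J'(x)=(x-1)/x$. Substituting $y=J(x)$ on each side of $1$ gives
\[
\frac{\Var T}{2nK^2}=\frac{\E[(\xi-1)^2;\,J(\xi)>y_0]}{\E(\xi-1)^2}=\frac{\int_{y_0}^\infty w(y)e^{-ny/2}\,\rd y}{\int_0^\infty w(y)e^{-ny/2}\,\rd y}.
\]
Convexity of $J$ makes $w$ concave, and $w(0)=0$. Replacing $w(y)$ by $yw(y_0)/y_0$ thus increases it on $[y_0,\infty)$ and decreases it on $[0,y_0]$. So the ratio is at most $(1+t)e^{-t}$ with $t=ny_0/2$. As $n\ge12$, it is at most $(1+t_m)e^{-t_m}$, where $t_m=6(\log m-1+1/m)$.

If $m=3$, then $t_3>2.5$, and $3.5e^{-2.5}<0.3\le n/(3n+4)=\beta$. Let $m\ge4$. Since $r_{n,K}$ increases with $n$ and $n\ge m$,
\[
\beta\ge\frac{2m}{m^3-m+2}\ge\frac2{m^2}.
\]
At $m=4$ we have $t_4>3.8$, so $m^2(1+t_m)e^{-t_m}<76.8e^{-3.8}<2$. This expression decreases for $m\ge4$, because its logarithmic derivative is
\[
\frac2m-\frac{t_m}{1+t_m}\cdot\frac{6(m-1)}{m^2}\le\frac1m\Big(2-\frac{27}8\Big).
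\]
Hence the coupling has $\Var T\le2nK^2\beta$ in all cases. The coupling $d_1=\cdots=d_K$ also satisfies $\min_kd_k\ge T/(Km)$, and has $\Var T=2nK^2>2nK^2\beta$. A suitable mixture of the two has the required variance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $K=2$, the only scheme with sum zero is $\omega_{\rm N}$. It is orthocentric, and the claims follow from \eqref{eq:normal}. Let $K\ge3$. Lemma~\ref{lem:identity} gives $\max(A,B)\ge2K^2\beta$, and \eqref{eq:exact} follows from Proposition~\ref{prop:reduction}. For $K=3$, the bound is attained by $\omega_{\rm N}$.

For $n\ge12$ and $4\le K\le n+1$, take $d$ from Lemma~\ref{lem:lengths}. All $\delta_k$ are nonnegative, so $G_0(d)$ is positive semidefinite, with rank at most $m\le n$. A configuration with this Gram matrix has $A=2K^2\beta$, and hence $B=2K^2\beta$ by Lemma~\ref{lem:identity}. Proposition~\ref{prop:reduction}(iii) turns it into a scheme that attains the bound.

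Conversely, a scheme attaining the bound has sum zero, and its form $\mathcal C$ has largest eigenvalue $2K^2\beta$. Lemma~\ref{lem:identity} then forces $G=G_0(d)$ almost surely and $A+NB=2K^2\beta(1+N)$. The left side is the trace of $\mathcal C$ on a space of dimension $1+N$. Therefore $\mathcal C(H)=2K^2\beta\|H\|\F^2$ for all symmetric $H$, which gives \eqref{eq:equalizer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
The case $K\le3$ is contained in Theorem~\ref{thm:exact}. For $K\ge4$, let $n'=\max(n,12,K-1)$, and keep the first $n$ coordinates of a minimax scheme in $\R^{n'}$. Its form $\mathcal C$ is the restriction of $2K^2m^{-1}r_{n',K}\|\cdot\|\F^2$. The claim follows with $r=r_{n',K}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{prf:many}

Put
\[
\Lambda=\inf\max(A,B),\qquad \psi=\E(X-m)_+^2,\qquad q=m-n,\qquad s=\sqrt{(n+2)/2}.
\]
Then $N=(n-1)s^2$, and $\kappa_n\sim N\sim n^2/2$ as $n\to\infty$. By Proposition~\ref{prop:reduction}, we must show that $\Lambda\sim K\psi/\kappa_n$ in case (i) and that $\Lambda\to4\Var\{\max(Z,a)\}$ in case (ii).

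\subsubsection*{Lower bounds}

For a symmetric matrix $M$, let $M_+$ be its positive part. For $t\ge0$ we have $G\preceq tP+(G-tI_K)_+$, since $G\one=0$. Comparing diagonal entries gives
\begin{equation}\label{eq:spike}
\|(W-tI_n)_+\|\F^2=\|(G-tI_K)_+\|\F^2\ge\sum_k(d_k-tm/K)_+^2 .
\end{equation}

For (i), let $\Delta=W-KI_n$ and suppose $\Delta_+\ne0$. Put $U=\Delta_+/\|\Delta_+\|\F$ and $y=(\tr U)^2/n$. Since $U$ is positive semidefinite with unit norm, $1/n\le y\le1$. Also
\[
\|\Delta_+\|\F=\tr(U\Delta)\le\sqrt{1-y}\,\|W^\circ\|\F+\sqrt{y/n}\,|T-nK| .
\]
As $s\ge1$, the Cauchy--Schwarz inequality gives
\[
\|\Delta_+\|\F^2\le\Big(1-\frac1n+\frac1{ns}\Big)\Big\{\|W^\circ\|\F^2+\frac sn(T-nK)^2\Big\}.
\]
Taking expectations and using \eqref{eq:spike} with $t=K$, we obtain
\[
K\psi\le\frac{1+(n-1)s}{ns}\,(NB+sA)\le\kappa_n\max(A,B).
\]
This holds for all $n$ and $K$.

For (ii), fix $b\in\R$ and choose $t$ so that $u=tm/K$ equals $n+b\sqrt{2n}$. By \eqref{eq:AB}, \eqref{eq:spike} and the central limit theorem with convergence of moments,
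\begin{align*}
\frac{n(n+1)}2\max(A,B)&\ge\E\|W-tI_n\|\F^2-n(K-t)^2\\
&\ge K\,\E(X-u)_+^2-n(K/m)^2(m-u)^2\\
&=2n^2\{\E(Z-b)_+^2-(z-b)^2+o(1)\}.
\end{align*}
If $z>0$, take $b=a$ and use $z-a=\E(Z-a)_+$. If $z=0$, let $b\to-\infty$. In both cases $\liminf\Lambda\ge4\Var\{\max(Z,a)\}$.

\subsubsection*{Upper bounds}

If $z=0$, keep the first $n$ coordinates of a minimax scheme in $\R^{m}$. Theorem~\ref{thm:exact} gives $V^*(n,K)\le V^*(m,K)\sim16\sigma^4/K^2$, as required. From now on $q/\sqrt{2K}\to z\in(0,\infty]$, with $z=\infty$ in case (i). Passing to a subsequence, assume that $n/K\to\gamma\in[0,1]$, and take $K$ large.

The constants $c,C>0$ may depend on $\gamma$. A quantity is \emph{negligible} if it is $O(K^{-j}\psi)$ for every $j$; note that $\psi\le2n$. We use three facts about the $\chi_n^2$ law. First, $\psi\ge f(m+2)$, because $f$ decreases on $[m,\infty)$. Second, $(\log f)'\ge-1$ on $[1,\infty)$, so that
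\begin{equation}\label{eq:shift}
\E(X-m+\delta)_+^2\le e^\delta\psi\qquad(0\le\delta\le1).
\end{equation}
Third, the interval $\calB=\{x\ge0:|x-n|\le K^{2/3}\}$ satisfies $\PP(X\notin\calB)\le2e^{-cK^{1/3}}$. Lemmas~\ref{lem:proj} and~\ref{lem:mix}, and the cells they refer to, are in Appendix~\ref{app:tech}.

\medskip\noindent\emph{Step 1: truncation.}
Let $\calI=[0,1.5K]$ if $\gamma<1$, and $\calI=[0.9K,1.5K]$ if $\gamma=1$. Then
\[
\E(1+X^2;\,X\notin\calI)\le e^{-cK}\psi .
\]
For $\gamma<1$, this holds because $(\log f)'\le-c$ on $[m,\infty)$. For $\gamma=1$, it follows from a Chernoff bound and $f(m+2)=e^{-o(K)}$.

Draw the jointly normal configuration, and let $\Omega$ be the event that some $d_k\notin\calI$. By the last display and a union bound, $\E(1+\max_kd_k^2;\,\Omega)$ is negligible. So are the contributions of $\Omega$ to $A$ and $B$. Let $\nu_0$ be the law of $d_1$ given $\Omega^c$. It is carried by $\calI$, its mean is $n$ plus a negligible term, and
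\[
\nu_0\le\{1+o(1)\}\chi_n^2,\qquad \nu_0\ge\tfrac34\chi_n^2\ \text{ on }\calB .
\]
For the last bound, note that given $x^1$, each other $x^k$ is $\calN\{-x^1/m,(1-m^{-2})I_n\}$. Hence $\PP(\Omega\mid x^1)\le Ke^{-cK}$ when $d_1\in\calB$.

Keep the jointly normal configuration on $\Omega$, and on $\Omega^c$ replace it by an independent configuration with length law $\nu_0$. The result has length law $\chi_n^2$. It therefore suffices to construct a configuration with length law $\nu_0$ for which $A$ and $B$ obey the desired bound.

\medskip\noindent\emph{Step 2: atypical lengths when $\gamma<1$.}
For each $x\in\calI\setminus\calB$ we build a configuration with $d_K=x$ and all other $d_k$ in $\calB$. Put
\[
h(x)=\Big(\frac{Kx}m-K+\frac1K\Big)_+,\qquad\theta=\frac n{1+(n-1)s}\in(0,1].
\]
Let $\Gamma$ be the $n\times n$ diagonal matrix with first entry $K+h(x)-Kx/m\in[1/K,K]$ and all other entries $K-(1-\theta)h(x)/(n-1)$. Since $h(x)\le0.6K$, Bernoulli's inequality gives $\det(\Gamma/K)\ge0.4K^{-2}$. Also $0\prec\Gamma\preceq KI_n$.

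Let $\zeta^1,\ldots,\zeta^m$ be the columns of an $n\times m$ matrix whose rows are a uniformly random orthonormal system in $\one^\perp\subset\R^m$. Then $\sum_k\zeta^k=0$ and $\sum_k\zeta^k(\zeta^k)\tran=I_n$. With $\mathbf e_1$ the first coordinate vector, set
\[
x^K=\sqrt x\,\mathbf e_1,\qquad x^k=-x^K/m+\Gamma^{1/2}\zeta^k\quad(k\le m).
\]
These vectors sum to zero, and $W=\Gamma+(Kx/m)\mathbf e_1\mathbf e_1\tran$. Using $n-\theta=\theta(n-1)s$ and $\theta^2/n=1/\kappa_n$, we find
\begin{equation}\label{eq:outlier}
T-nK=\theta h(x),\qquad\frac{(T-nK)^2}n=\frac{h(x)^2}{\kappa_n},\qquad\|W^\circ\|\F^2=N\,\frac{h(x)^2}{\kappa_n}.
\end{equation}

We next bound the density of $x^k$ for $k\le m$. Let $\varphi$ be the standard normal density on $\R^n$, and let $\varrho=m-1/m$. The vector $\eta=\sqrt K\zeta^k$ has the law of the first $n$ coordinates of a uniform point on the sphere of radius $\sqrt\varrho$ in $\R^{m-1}$. At $\|\eta\|_2^2=y<\varrho$, the ratio of its density to $\varphi$ is proportional to
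\[
(1-y/\varrho)^{(q-3)/2}e^{y/2}.
\]
This function is log-concave, with maximum at $y^*=n+3-1/m$. On $[y^*-1,y^*]$ its logarithm has second derivative $O(1/K)$, so it is at least half its maximum there. That interval has $\chi_n^2$ probability at least $c/\sqrt n$, and the ratio integrates to one against $\chi_n^2$. The ratio is therefore at most $C\sqrt K$ everywhere. Moreover, $\|\eta\|_2^2\le K$ and $x\le1.5K$ imply $\|x^k\|_2^2\le\|\eta\|_2^2+3$. With the bound on $\det(\Gamma/K)$, this shows that $x^k$ has density at most $CK^{3/2}\varphi$.

It follows that $d_1,\ldots,d_m$ all lie in $\calB$ with probability $1-o(1)$, uniformly in $x$. Condition on this event. Then \eqref{eq:outlier} still holds, and the law of each of $d_1,\ldots,d_m$ is carried by $\calB$ and is at most $CK^{3/2}\chi_n^2$.

Use these configurations with weight $K\nu_0(\rd x)$ on $\calI\setminus\calB$. The total weight is $\pi=K\nu_0(\calB^c)=O(Ke^{-cK^{1/3}})$. By \eqref{eq:shift} and \eqref{eq:outlier}, their contribution to each of $A$ and $B$ is at most
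\begin{equation}\label{eq:maincost}
\frac K{\kappa_n}\int h^2\,\rd\nu_0\le\{1+o(1)\}\frac{K\psi}{\kappa_n}.
\end{equation}
Their contribution to the length law is the restriction of $\nu_0$ to $\calB^c$, plus a measure on $\calB$ that is at most $C\pi K^{3/2}\chi_n^2$. What remains of $\nu_0$ is thus $(1-\pi)\nu$, where $\nu$ is a probability measure on $\calB$ with $\nu\ge\frac12\chi_n^2$ there.

\medskip\noindent\emph{Step 3: typical lengths when $\gamma<1$.}
Apply Lemma~\ref{lem:mix} to $\nu$, and let $T_0$ be the constant sum of the resulting vector $d$. Comparing means, $(1-\pi)(T_0-nK)$ differs by a negligible amount from $-\theta K\int_{\calB^c}h\,\rd\nu_0$. The square of this last term is at most $\pi K\int h^2\,\rd\nu_0$, which is negligible. So $(T_0-nK)^2$ is negligible.

It remains to realize $d$ by a configuration with $W^\circ=0$; used with weight $1-\pi$, it adds only a negligible amount to \eqref{eq:maincost}. If $n=1$, take $x^k=\pm\sqrt{d_k}$, with signs $(+,-)$ on each pair and $(+,-,-)$ on the triple. If $n\ge2$, put $t=T_0/n$ and $p_k=d_k/t$. Then $\sum_kp_k=n$, and $p_k=\gamma+o(1)$ uniformly. We find an orthogonal projection $\Pi$ with diagonal $p$ and $\Pi\one=0$. It has rank $n$, and $G=t\Pi$ gives $W=tI_n$.
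\begin{itemize}[leftmargin=*]
\item If $\gamma<1/2$, apply Lemma~\ref{lem:proj} to $b=p$. The hypothesis $p_k\le(n-1)/(2n)$ holds because either $\gamma=0$ or $n\to\infty$.
\item If $\gamma>1/2$, apply Lemma~\ref{lem:proj} to $b_k=m/K-p_k=1-\gamma+o(1)$, whose sum is $q\to\infty$. Take $\Pi=P-Q$.
\item If $\gamma=1/2$, group the cells into blocks of $4$ to $7$ indices. Let $\Pi_0$ project onto the vectors that have sum zero and are constant on blocks. On a block of size $j$, its diagonal entries are $1/j-1/K$. The numbers $b_k=p_k-(\Pi_0)_{kk}$ lie in $[1/5,2/5]$ and have an integer sum tending to infinity. Apply Lemma~\ref{lem:proj} and take $\Pi=\Pi_0+Q$.
\end{itemize}
This proves the upper bound when $\gamma<1$.

\medskip\noindent\emph{Step 4: the construction when $\gamma=1$.}
Apply Lemma~\ref{lem:mix} to $\nu_0$. It gives $d\in\calI^K$ with constant sum $T=K\bar d$, where $\bar d-n$ is negligible. Thus $A$ is negligible. The lemma also gives, almost surely and uniformly in $u\ge0$,
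\begin{equation}\label{eq:S}
S(u):=\sum_k(d_k-u)_+=K\{\E(X-u)_++O(1)\}.
\end{equation}
Put
\[
\bar u=\frac{m\bar d}n=m+o(1),\qquad\tau=\frac{m^2-n}{Kn(K-2)}=\frac1K\Big\{1+\frac{mq}{n(m-1)}\Big\},\qquad F(u)=u+\tau S(u).
\]
The function $F$ is convex, and $F(\bar u)\ge\bar u$. Also
\[
F(0.9K)=\bar d+\frac{mq}{n(m-1)}(\bar d-0.9K)<\bar d+\frac qn\bar d=\bar u .
\]
Hence $F=\bar u$ at a unique point $u\in(0.9K,\bar u]$, with $F<\bar u$ on $[0.9K,u)$ and $F>\bar u$ on $(u,\infty)$.

Write $S=S(u)$, $h_k=(d_k-u)_+$ and $t=\{T-mS/(K-2)\}/n$. The equation $F(u)=\bar u$ is equivalent to
\begin{equation}\label{eq:level}
u=\frac{tm}K+\frac S{K(K-2)} .
\end{equation}
It follows that $t\ge0.9K-1$ and that $\sum_k(u-d_k)_+=Ku-T+S=tq$. The numbers $b_k=(u-d_k)_+/t$ are therefore less than $1/4$ and have sum $q\ge2$. Let $Q$ be the projection given by Lemma~\ref{lem:proj}, and define
\[
G=t(P-Q)+PDP,\qquad D=\frac K{K-2}\diag(h_1,\ldots,h_K).
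\]
By \eqref{eq:diag} and \eqref{eq:level}, $G_{kk}=u-(u-d_k)_++(d_k-u)_+=d_k$. If $h_k>0$, then $Q_{kk}=0$, so the $k$th column of $Q$ vanishes. Hence $QPD=QD=0$, and the range of $PDP$ lies in that of the projection $P-Q$, which has rank $n$. So $G$ is the Gram matrix of a configuration, and $W-tI_n$ has the same nonzero eigenvalues as $PDP$. Since $\tr(PDP)\ge S$,
\begin{equation}\label{eq:fill}
\|W^\circ\|\F^2\le\Big(\frac K{K-2}\Big)^2\|h\|_2^2-\frac{S^2}n .
\end{equation}

\medskip\noindent\emph{Step 5: the value of $B$ when $\gamma=1$.}
Suppose first that $z<\infty$. For fixed $b$, \eqref{eq:S} gives
\[
F(n+b\sqrt{2n})-\bar u=\sqrt{2n}\,\{\E\max(Z,b)-z+o(1)\}.
\]
Hence $u=n+\{a+o(1)\}\sqrt{2n}$, with a deterministic bound on the error. Therefore
\[
\E\|h\|_2^2\le2nK\{\E(Z-a)_+^2+o(1)\},\qquad S=K\sqrt{2n}\,\{\E(Z-a)_++o(1)\}.
\]
By \eqref{eq:fill}, $B\le4\Var\{(Z-a)_+\}+o(1)$, which is the bound needed for (ii).

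Suppose now that $z=\infty$. By \eqref{eq:S}, $F(n+q/2)\le n+q/2+O(\sqrt K)<\bar u$, so $u>n+q/2$. The number $M$ of positive $h_k$ is then at most $2S(n)/q=o(K)$. Since $\bar u-u=\tau S\le\tau\sqrt M\|h\|_2$,
\[
\|h\|_2\le\Big\{\sum_k(d_k-\bar u)_+^2\Big\}^{1/2}+\tau M\|h\|_2 .
\]
Here $\tau M=o(1)$, again with a deterministic bound. By \eqref{eq:shift}, $\E\|h\|_2^2\le\{1+o(1)\}K\psi$. Now \eqref{eq:fill} and $N\sim\kappa_n$ give $B\le\{1+o(1)\}K\psi/\kappa_n$. This completes the proof. \qed

\subsection{Technical lemmas}\label{app:tech}

Partition $\{1,\ldots,K\}$ into \emph{cells}: pairs and, if $K$ is odd, one triple.

\begin{lemma}[Zero-sum projections with a prescribed diagonal]\label{lem:proj}
Let $b\in\R^K$ be constant on cells. Suppose that $\ell=\sum_kb_k$ is an integer with $\ell\ge2$, and that $0\le b_k\le(\ell-1)/(2\ell)$ for all $k$. Then there is an orthogonal projection $Q$ of rank $\ell$ with diagonal $b$ that annihilates the indicator vector of every cell.
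\end{lemma}

\begin{proof}
Let $a_j$ be twice the value of $b$ on the $j$th pair. Let $a_0$ be $3/2$ times its value on the triple, or $0$ if there is none. These numbers are at most $1-1/\ell$, and $\sum_{j\ge1}a_j=\ell-2a_0$. Any $\ell-1$ of the $a_j$ sum to at most $(\ell-1)(1-1/\ell)\le\ell-1-a_0$. Hence there are at least $\ell$ pairs, and $(a_j)_{j\ge1}$ is majorized by the vector $\lambda=(1,\ldots,1,1-a_0,1-a_0)\in\R^\ell$ padded with zeros.

By the theorem of \citet{Horn}, a vector majorized by a given spectrum is the diagonal of a real symmetric matrix with that spectrum. Factoring this matrix gives $v_j\in\R^\ell$ with $\|v_j\|_2^2=a_j$ and $\sum_jv_jv_j\tran=\diag(\lambda)$. Assign $\pm v_j/\sqrt2$ to the $j$th pair. Assign to the triple three vectors of squared length $2a_0/3$, at mutual angles $2\pi/3$, in the last two coordinates. The outer products of the $K$ vectors sum to $I_\ell$, and the vectors in each cell sum to zero. Their Gram matrix is the required $Q$.
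\end{proof}

The admissible $Q$ form a compact set whose graph is closed in $b$, so $Q$ can be chosen measurably. The next lemma uses a uniform component to absorb the fluctuation of a sum, in the spirit of \citet{PWW}.

\begin{lemma}[Lengths with a constant sum]\label{lem:mix}
Let $K\to\infty$ and $1\le n\le K$. Let $\nu$ be a probability measure carried by an interval of length $R=o(K\sqrt n)$, with $\nu\ge\frac12\chi_n^2$ on $[n,n+7\sqrt n]$. For large $K$, there is a random $d\in\R^K$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item the average of the laws of the $d_k$ is $\nu$, and $\sum_kd_k$ is constant;
\item $d$ is constant on cells, except that for $n=1$ it has the form $(4y,y,y)$ on the triple;
\item almost surely, $|\sum_k\phi(d_k)-K\int\phi\,\rd\nu|\le CR$ for all $1$-Lipschitz $\phi$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
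We use the following theorem of \citet{MWW}. For $j\ge3$, a law is that of a sum of $j$ possibly dependent uniform variables on $[0,1]$ if and only if it is dominated in convex order by the uniform law on $[0,j]$.

If $K$ is odd, draw the triple first. For $n\ge2$, use $(y,y,y)$ with $y\sim\nu$. For $n=1$, use $(4y,y,y)$ with $y$ uniform on $[1,2]$. Let $L$ be the number of pairs and $j=\lceil5R/\sqrt n\rceil$, so that $3\le j=o(K)$. Subtract from $K\nu$ the laws of the entries of the triple and $2j$ copies of the uniform law on $[n,n+\sqrt n]$. The $\chi_n^2$ density is at least $c/\sqrt n$ on $[n,n+7\sqrt n]$, so for large $K$ the remainder is a nonnegative measure, of mass $2(L-j)$. Cut it into $L-j$ consecutive slices of mass $2$, and draw the common value of one pair from each normalized slice.

Let $\Sigma$ be half the sum of all entries drawn so far. It lies in an interval of length $\ell=5R/2$. We can thus write the range of $\E\Sigma-\Sigma$ as a subset of $[-p\ell,(1-p)\ell]$ for some $p\in[0,1]$. This variable is dominated in convex order by the centred law on the two endpoints. That law is the law of the conditional mean of a uniform variable on $[-\ell,\ell]$, given whether it exceeds $(1-2p)\ell$.

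Since $j\sqrt n\ge2\ell$, the cited theorem lets us draw the values of the last $j$ pairs, each uniform on $[n,n+\sqrt n]$, with sum $j(n+\sqrt n/2)+\E\Sigma-\Sigma$. This gives (i) and (ii). Each $d_k$ is confined to a deterministic interval, and the lengths of these intervals sum to at most $5R+2j\sqrt n=O(R)$. This gives (iii).
\end{proof}

\end{document}
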